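\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bD}{{\bf D}_0}
\newcommand{\be}{{\bf e}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Strong solutions to the slip--inflow problem for the Navier--Stokes--Fourier system with arbitrary dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the steady compressible Navier--Stokes--Fourier system in a three-dimensional cylinder with slip and inflow boundary conditions. Piasecki and Pokorn\'y solved this problem near a constant flow when the heat conductivity, the heat transfer coefficient and the inflow friction are all large. We admit arbitrary positive coefficients, and we replace the constant flow by a parallel flow with arbitrarily large shear and stratification. For all lengths of the cylinder outside a set which is finite in every bounded interval, we prove existence, local uniqueness and a linear estimate. At the exceptional lengths this statement is false, and an example shows that such lengths occur. For the constant flow we also obtain results in a cylinder of prescribed length, one of which contains the theorem of Piasecki and Pokorn\'y with no lower bound on the heat transfer coefficient.
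\end{abstract}

\noindent{\bf Keywords.} Steady Navier--Stokes--Fourier system; inflow problem; parallel flow; Fredholm operator.

\section{Introduction}

Let $\Omega_0\subset\R^2$ be a bounded smooth domain and let $\Omega=(0,l)\times\Omega_0$. The boundary $\Gamma$ has three faces: the ends $\Gamma_{in}=\{0\}\times\Omega_0$ and $\Gamma_{out}=\{l\}\times\Omega_0$, and the wall $\Gamma_0=(0,l)\times\partial\Omega_0$. We look for a velocity $v$, a density $\rho>0$ and a temperature $\theta>0$ such that
\begin{equation}\label{main}
\begin{array}{ll}
\rho v\cdot\nabla v-\dv\bS(\nabla v)+\nabla\pi(\rho,\theta)=\rho f&\mbox{in }\Omega,\\
\dv(\rho v)=0&\mbox{in }\Omega,\\
\dv(\rho e(\rho,\theta)v)-\kappa\Delta\theta=\bS(\nabla v):\nabla v-\pi\dv v\quad&\mbox{in }\Omega,\\
(\bS(\nabla v)n+\alpha v)_\tau=b,\qquad v\cdot n=d&\mbox{on }\Gamma,\\
\rho=\rho_{in}&\mbox{on }\Gamma_{in},\\
\kappa\partial_n\theta+L(\theta-T)=g&\mbox{on }\Gamma.
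\end{array}
\end{equation}
Here $n$ is the outer normal, the index $\tau$ denotes the tangential part, and
\[
\bS(\nabla v)=\mu\bD v+\lambda\dv v\,{\bf I},\qquad \bD v=\nabla v+\nabla^Tv-\tfrac23\dv v\,{\bf I}.
\]
The field $b$ is tangential and $d=0$ on $\Gamma_0$.

The following assumptions hold throughout. The coefficients $\mu>0$, $\lambda\ge0$ and $\kappa>0$ are constant. The heat transfer coefficient $L$ is a positive constant on $\Gamma_0$ and zero on the ends. The friction $\alpha\ge0$ is constant on each face and positive on $\Gamma_{in}$. The pressure $\pi$ and the internal energy $e$ belong to $C^2((0,\infty)^2)$ and satisfy the Maxwell relation $\rho^2\partial_\rho e=\pi-\theta\partial_\theta\pi$. Given the continuity equation, \eqref{main}$_3$ is then equivalent to
\begin{equation}\label{heat}
c\,v\cdot\nabla\theta+r\dv v-\kappa\Delta\theta=\bS(\nabla v):\nabla v,\qquad c=\rho\,\partial_\theta e,\quad r=\theta\,\partial_\theta\pi .
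\end{equation}

We fix $3<p<\infty$. A strong solution is a solution in $W^2_p\times W^1_p\times W^2_p$. Its velocity is in $C^1(\overline\Omega)$, which forces two relations between the data. Let $\Gamma_*$ be either end, with normal $n_*$, let $d_*=d|_{\Gamma_*}$, and let $n_0$ be the normal to the wall. On the edge $\overline{\Gamma_*}\cap\overline{\Gamma_0}$ we have $v\cdot n_0=0$ and $\partial_1v\cdot n_0=0$, so $n_0\cdot\bS(\nabla v)n_*=\mu\partial_{n_0}d_*$. Hence
\begin{equation}\label{comp}
b|_{\Gamma_*}\cdot n_0=\mu\partial_{n_0}d_*,\qquad
b|_{\Gamma_0}\cdot n_*=\mu\partial_{n_0}d_*+\alpha|_{\Gamma_0}d_*\qquad\mbox{on }\overline{\Gamma_*}\cap\overline{\Gamma_0}.
\end{equation}
We call the data \emph{compatible} if \eqref{comp} holds on both edges. These relations are not displayed in \cite{PP}, but they are necessary for the conclusion there too.

\medskip
{\bf Known results.}
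Strong steady heat conducting flows near a state of rest were constructed by Beir\~ao da Veiga \cite{BdV}. For barotropic fluids with inflow, Kweon and Kellogg \cite{KK} treated small Reynolds numbers. Piasecki \cite{P} solved the slip--inflow problem near a constant flow when the friction is large. Guo, Jiang and Zhou \cite{GJZ} considered a plane channel with the whole velocity prescribed on the ends. Barotropic shear flows were perturbed by Mucha and Piasecki \cite{MP}, with large inflow friction and a lower bound on the viscosity. Yang \cite{Y} did so in two dimensions, with Dirichlet conditions on the ends and again a lower bound on the viscosity.

The closest work is that of Piasecki and Pokorn\'y \cite{PP}. They solved \eqref{main} for data close to those of the constant state $(\be_1,1,T_0)$, assuming that $\partial_\rho\pi$ and $\partial_\theta\pi$ are positive there and that $\kappa$, $L|_{\Gamma_0}$ and $\alpha|_{\Gamma_{in}}$ are large. Zhou \cite{Z} later dispensed with large $\kappa$ for a different problem: a two-dimensional perturbation of a constant flow, with Dirichlet conditions for the temperature and for the velocity on the ends. Heat conducting flows of large amplitude on an interval are studied in \cite{BMZ}.

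The largeness assumptions of \cite{PP} absorb the negative integrals over $\Gamma_{in}$ which convection contributes to the energy identity. Dirichlet conditions remove these integrals, but the conditions in \eqref{main} do not. We know of no earlier result for \eqref{main} with small dissipation, or near a flow far from a constant one.

\medskip
{\bf Special solution.}
A \emph{parallel flow} is a triple $(\bar v,\bar\rho,\bar\theta)$ with $\bar v=V\be_1$, where $V,\bar\rho,\bar\theta\in C^2(\overline{\Omega_0})$ are strictly positive functions of $x'=(x_2,x_3)$ and
\begin{equation}\label{par}
-\kappa\Delta\bar\theta=\mu|\nabla V|^2\quad\mbox{in }\Omega_0 .
\end{equation}
For every $l$ it solves \eqref{main} with $\rho_{in}=\bar\rho$, $g=0$ and
\[
\bar f=\frac{\nabla\pi(\bar\rho,\bar\theta)-\mu\Delta\bar v}{\bar\rho},\quad
\bar b=(\bS(\nabla\bar v)n+\alpha\bar v)_\tau,\quad \bar d=\bar v\cdot n,\quad
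\bar T|_{\Gamma_0}=\bar\theta+\frac\kappa L\partial_n\bar\theta .
\]
Nothing here is assumed small. Examples are given in Subsection \ref{sec_ex}. For general data we put
\begin{align*}
D_0={}&\|f-\bar f\|_{L_p}+\|b-\bar b\|_{W^{1-1/p}_p(\Gamma)}+\|d-\bar d\|_{W^{2-1/p}_p(\Gamma)}\\
&+\|\rho_{in}-\bar\rho\|_{W^1_p(\Gamma_{in})}+\|g\|_{W^{1-1/p}_p(\Gamma)}+\|T-\bar T\|_{W^{1-1/p}_p(\Gamma_0)} .
\end{align*}
We call the length $l$ \emph{resonant} if the homogeneous linearization of \eqref{main} at the parallel flow, written out in \eqref{hom}, has a nonzero strong solution. Let $\mathcal R\subset(0,\infty)$ be the set of resonant lengths.

\begin{tw}\label{t1}
Let $\mu,\lambda,\kappa,L,\alpha$ and the parallel flow be arbitrary. Then $\mathcal R\cap(0,M)$ is finite for every $M<\infty$, and the following alternative holds.

{\rm(i)} If $l\notin\mathcal R$, there are $\varepsilon,\delta_0,C>0$ such that, for all compatible data with $D_0\le\varepsilon$, system \eqref{main} has a strong solution with
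\begin{equation}\label{est}
\|v-\bar v\|_{W^2_p}+\|\rho-\bar\rho\|_{W^1_p}+\|\theta-\bar\theta\|_{W^2_p}\le CD_0 .
\end{equation}
It is the only strong solution for which the left-hand side of \eqref{est} is at most $\delta_0$.

{\rm(ii)} If $l\in\mathcal R$, no such constants exist, even if only $f$ is perturbed.
\end{tw}

The second result concerns the constant flow in a given cylinder. Let $\Lambda=\Lambda(\Omega)$ be the best constant in the inequality $\|\psi\|_{L_2}\le\Lambda\|\nabla\psi\|_{L_2}$ for functions with $\int_{\Gamma_0}\psi\,dS=0$.

\begin{tw}\label{t2}
Fix any $l>0$. Let $(\bar v,\bar\rho,\bar\theta)=(\be_1,1,T_0)$ and $\partial_\rho\pi(1,T_0)\ge0$. In each of the following cases $l\notin\mathcal R$, so that the conclusion of Theorem \ref{t1}{\rm(i)} holds.
\begin{enumerate}
\item[\rm(a)] $\alpha|_{\Gamma_{in}}\ge\frac12$, $\kappa>\Lambda|\partial_\theta e(1,T_0)|$, and $L|_{\Gamma_0}>0$ is arbitrary.
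\item[\rm(b)] $\alpha|_{\Gamma_{in}}\ge\frac12$, $L|_{\Gamma_0}>0$ is arbitrary, and $\kappa$ lies outside a set which is finite or a sequence tending to $0$.
\item[\rm(c)] $\alpha$ has the same value on all faces, and $(\kappa,L|_{\Gamma_0},\alpha)$ lies outside a relatively closed subset of $(0,\infty)^3$ of measure zero.
\item[\rm(d)] $\kappa,L,\alpha$ are arbitrary, and $\mu$ lies outside a set which is finite or a sequence tending to $0$.
\end{enumerate}
The exceptional sets depend on the parameters which are kept fixed.
\end{tw}

Case (a) already contains the main theorem of \cite{PP}. The third result shows that Theorem \ref{t1} cannot hold without an exceptional set.

\begin{tw}\label{t3}
Let $\Omega_0$ be the unit disc, $\pi=\rho\theta$ and $e=\theta$. Let $\kappa$, $L|_{\Gamma_0}$ and $\alpha$ be any positive constants. Consider the gas heated from below,
\[
V=1,\qquad\bar\theta=2+\kappa/L|_{\Gamma_0}-x_3,\qquad\bar\rho=\bar\theta^{-1/2},\qquad\bar f=-\tfrac12\be_3 .
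\]
Then $\mathcal R\ne\emptyset$ for all sufficiently large $\mu$.
\end{tw}

We do not decide whether the constant flow itself can have resonant lengths.

\medskip
{\bf Notation.}
The domain $\Omega$ is omitted from function spaces and integrals, and $\|\cdot\|$ is the norm of $L_2(\Omega)$. Spaces on $\Gamma$ are understood face by face. We write $\nabla'=(\partial_2,\partial_3)$. The letter $C$ denotes varying constants, and $E(\delta)$ denotes quantities tending to $0$ as $\delta\to0$. We put
\[
\mathcal W=\{u\in W^2_p:\ u\cdot n=0\mbox{ on }\Gamma\}.
\]
Finally, $\mathcal B$ is the space of tangential fields $B\in W^{1-1/p}_p(\Gamma)$ with $B|_{\Gamma_*}\cdot n_0=0$ and $B|_{\Gamma_0}\cdot\be_1=0$ on both edges. This is \eqref{comp} with $d=0$. In particular $(\bS(\nabla u)n)_\tau$ and $\alpha u$ belong to $\mathcal B$ when $u\in\mathcal W$.

\section{Preliminaries}

\subsection{Auxiliary results}

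The trace and Poincar\'e inequalities in $\Omega_0$, integrated in $x_1$, give
\begin{equation}\label{slice}
\|\psi\|^2_{L_2(\Gamma_0)}\le\epsilon\|\nabla\psi\|^2+C_\epsilon\|\psi\|^2,\qquad
\|\psi\|^2\le C\big(\|\nabla\psi\|^2+\|\psi\|^2_{L_2(\Gamma_0)}\big),
\end{equation}
with constants independent of $l$. For a tangent vector $w$ let $\chi w=(w\cdot\nabla)n$. Then $\chi=0$ on the ends and $\chi w\cdot\be_1=0$ on the wall. Note also that
\[
\bS(\nabla u):\nabla w=\tfrac\mu2\bD u:\bD w+\lambda\dv u\dv w .
\]

\begin{lem}\label{korn}
With $C=C(\Omega_0)$,
\begin{equation}\label{gard}
\|\nabla u\|^2\le\|\bD u\|^2+C\|u\|^2\qquad\mbox{for all }u\in\mathcal W .
\end{equation}
If $u\in W^1_2$, $u\cdot n=0$ on $\Gamma$ and $\bD u=0$, then $u=(0,a_2-\beta x_3,a_3+\beta x_2)$ for some constants $a_2,a_3,\beta$.
\end{lem}

\begin{proof}
Integrate $\dv(u\cdot\nabla u-u\dv u)$ and use $(u\cdot\nabla u)\cdot n=-\chi u\cdot u$ on $\Gamma$. This gives
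\[
\tfrac12\|\bD u\|^2=\|\nabla u\|^2+\tfrac13\|\dv u\|^2-\int_{\Gamma_0}\chi u\cdot u\,dS ,
\]
and \eqref{gard} follows from \eqref{slice}.

It is classical that the solutions of $\bD u=0$ in a domain of $\R^3$ are the conformal Killing fields $u=a+Ax+sx+2(k\cdot x)x-|x|^2k$, with $A$ antisymmetric. The condition $u^1=0$ on $\Gamma_{in}$ gives $a_1=A_{12}=A_{13}=k_1=0$. Then $u^1=x_1(s+2k\cdot x)$, and the condition on $\Gamma_{out}$ gives $s=0$ and $k=0$.
\end{proof}

As in \cite{P,PP}, we treat the edges by reflection. Let $\widetilde\Omega=(\R/2l\mathbb Z)\times\Omega_0$. Its closure is compact and its boundary is smooth. We use the standard $L_p$ theory of \cite{ADN} there: coercive Neumann, Robin and slip problems with smooth coefficients are uniquely solvable, with a gain of two derivatives in the Sobolev scale and the corresponding estimate.

Boundary data on an end must first be lifted. Let $\varrho_t$ be a radial mollifier in $\R^2$, and let $\zeta$ be a cut-off equal to $1$ near $0$ and to $0$ for $x_1\ge l/2$. The classical formula
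\begin{equation}\label{lift}
\beta\longmapsto\zeta(x_1)\,x_1\,(\varrho_{x_1}*\beta)(x')
\end{equation}
maps $W^{1-1/p}_p(\R^2)$ boundedly into $W^2_p(\{x_1>0\})$, and the $x_1$-derivative of the image at $x_1=0$ is $\beta$. Composing with an extension, we get a lifting $\mathcal E:W^{1-1/p}_p(\Omega_0)\to W^2_p$.

For $\beta$ vanishing on $\partial\Omega_0$ there is also a lifting $\mathcal E_0\beta$ which vanishes on $\Gamma_0$. To construct it, use a partition of unity in $x'$, flatten $\partial\Omega_0$, and extend each boundary piece oddly. The odd extension stays in $W^{1-1/p}_p$ because the trace is zero, and \eqref{lift} preserves oddness.

\begin{lem}\label{neu}
For $H\in L_p$ and $h\in W^{1-1/p}_p(\Gamma)$, the problem $\eta-\kappa\Delta\eta=H$, $\kappa\partial_n\eta=h$ has a unique solution in $W^2_p$, which depends boundedly on $(H,h)$. If $h=0$, then $\|\eta\|_{W^2_2}\le C\|H\|$, and $\|\eta\|_{W^3_p}\le C\|H\|_{W^1_p}$ when $H\in W^1_p$.
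\end{lem}

\begin{proof}
Using $\mathcal E$ at both ends we reduce to $h=0$ on the ends. Even reflection in $x_1$ preserves $L_q$, $W^1_p$ and $W^{1-1/p}_p$. The solution in $\widetilde\Omega$ is even by uniqueness, so $\partial_1\eta=0$ on the ends. Uniqueness in $\Omega$ follows by testing with $\eta$.
\end{proof}

\begin{lem}\label{rob}
Let $a\in C(\overline{\Omega_0})$, $q\in\{2,p\}$ and $H\in L_q$. The problem
\[
a\,\partial_1\eta-\kappa\Delta\eta=H\ \mbox{ in }\Omega,\qquad\kappa\partial_n\eta+L\eta=0\ \mbox{ on }\Gamma
\]
has a unique solution in $W^2_q$, and $\|\eta\|_{W^2_q}\le C\|H\|_{L_q}$. The constant is uniform for $l$ in compact subsets of $(0,\infty)$.
\end{lem}

\begin{proof}
By even reflection, $-\kappa\Delta$ is an isomorphism onto $L_q$ from the subspace of $W^2_q$ defined by the boundary condition. The term $a\partial_1$ is compact, so it suffices to prove uniqueness.

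A solution with $H=0$ reflects to a solution of an elliptic equation in $\widetilde\Omega$ with bounded drift and no term of order zero. By bootstrapping it is in $W^2_p\subset C^1$. A positive maximum cannot lie on the wall, since $\partial_n\eta$ would be negative there. An interior positive maximum makes $\eta$ constant by the strong maximum principle \cite[Theorem 9.6]{GT}, which contradicts $L>0$. The same applies to $-\eta$, so $\eta=0$.

After rescaling $x_1$ the spaces do not depend on $l$ and the operator depends continuously on $l$. This gives the uniformity.
\end{proof}

By \eqref{gard} we can fix $m>0$ such that the form $\int(m|w|^2+\bS(\nabla w):\nabla w)$ is $W^1_2$-coercive on $\mathcal W$. The same proof gives coercivity on fields in $\widetilde\Omega$ which are tangent to its boundary.

\begin{lem}\label{lame}
For $F\in L_p$ and $B\in\mathcal B$ there is a unique $w\in\mathcal W$ with
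\[
mw-\dv\bS(\nabla w)=F\ \mbox{ in }\Omega,\qquad(\bS(\nabla w)n)_\tau=B\ \mbox{ on }\Gamma,
\]
and $\|w\|_{W^2_p}\le C(\|F\|_{L_p}+\|B\|_{W^{1-1/p}_p(\Gamma)})$.
\end{lem}

\begin{proof}
Uniqueness follows from coercivity. Extend $n_0$ to a smooth field $N(x')$ orthogonal to $\be_1$, and put $\beta=-B|_{\Gamma_{in}}/\mu$. Since $N\cdot\beta=0$ on $\partial\Omega_0$, we may define
\[
w_0=\mathcal E\beta-(N\cdot\mathcal E\beta)N+\mathcal E_0(N\cdot\beta)N .
\]
Then $w_0^1\equiv0$, $w_0\in\mathcal W$, and $\partial_1w_0=\beta$ on $\Gamma_{in}$. Thus $(\bS(\nabla w_0)n)_\tau=B$ on $\Gamma_{in}$. Subtracting $w_0$ and its analogue at $\Gamma_{out}$, we may assume that $B\in\mathcal B$ vanishes on both ends.

Extend $F^1$ and $B^1$ oddly in $x_1$, and the other components evenly. Since $B^1$ vanishes on the edges, the extended $B$ belongs to $W^{1-1/p}_p(\partial\widetilde\Omega)$. The slip problem in $\widetilde\Omega$ has a unique solution in $W^2_p$, and this solution has the same parities as the data. Therefore $w^1=\partial_1w^2=\partial_1w^3=0$ on the ends, which gives the required conditions there.
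\end{proof}

The last tool is a well-known form of the analytic Fredholm theorem.

\begin{lem}\label{ana}
Let $J\subset\R^k$ be open and connected. Let $A(t)$, $t\in J$, be a real-analytic family of Fredholm operators of index zero between two Banach spaces, invertible for at least one $t$. Then the set $Z$ where $A(t)$ is not invertible is closed in $J$ and has measure zero. If $k=1$, it has no accumulation point in $J$.
\end{lem}

\begin{proof}
Given $t_0$, choose $K$ of finite rank such that $A(t_0)+K$ is invertible. Near $t_0$, the operator $A(t)$ is invertible exactly when $I-K(A(t)+K)^{-1}$, restricted to the range of $K$, has nonzero determinant. So $Z$ is locally the zero set of an analytic function. Its interior is therefore both open and closed in $J$, hence empty. The assertions follow.
\end{proof}

\subsection{Examples of special solutions}\label{sec_ex}

Take any smooth positive $V,\bar\rho$ on $\overline{\Omega_0}$ and any smooth positive $\bar T$ on $\partial\Omega_0$. Equation \eqref{par} with the condition $\kappa\partial_n\bar\theta+L(\bar\theta-\bar T)=0$ has a smooth solution, and $\bar\theta\ge\min\bar T$ by the maximum principle. So these three profiles can be chosen freely.

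For the ideal gas $\pi=\rho\theta$, the choice $V=1$, $\bar\rho=1/\bar\theta$ gives $\bar f=0$, with a wall temperature of arbitrarily large oscillation. If $\alpha|_{\Gamma_0}>0$, one may instead take the Poiseuille profile of \cite{MP}, defined by $-\mu\Delta V={\rm const}>0$ and $\mu\partial_nV+\alpha V=0$. Its flux is arbitrary, and \eqref{par} accounts for the viscous heating.

The reference temperature of \cite{PP} solves $\partial_\theta e(1,T_0)\partial_1\theta-\kappa\Delta\theta=0$ with the condition \eqref{main}$_6$. By Lemmas \ref{neu} and \ref{rob} and the Fredholm alternative, it differs from $T_0$ by at most $CD_0$ in $W^2_p$. Thus \eqref{est} for the constant flow implies the estimate of \cite{PP}.

\subsection{System for perturbations}

Let $p_1,p_2,\bar c,\bar r\in C^1(\overline{\Omega_0})$ be the values of $\partial_\rho\pi,\partial_\theta\pi,c,r$ at $(\bar\rho,\bar\theta)$. We use the spaces
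\[
X=\mathcal W\times W^1_p\times W^2_p,\qquad
Y=L_p\times W^1_p\times L_p\times\mathcal B\times W^1_p(\Gamma_{in})\times W^{1-1/p}_p(\Gamma),
\]
with elements $z=(u,\sigma,\eta)$ and $y=(F,G,H,B,\sigma_{in},h)$. Put
\begin{align*}
\mathcal Mz&=\bar\rho(V\partial_1u+u\cdot\nabla\bar v)-\dv\bS(\nabla u)+\nabla(p_1\sigma+p_2\eta)-\sigma\bar f,\\
\mathcal Hz&=\bar c(V\partial_1\eta+u\cdot\nabla\bar\theta)+\bar r\dv u-2\bS(\nabla\bar v):\nabla u-\kappa\Delta\eta .
\end{align*}
For a vector field $U$, the equation $\mathcal L_Uz=y$ stands for the linear system
\begin{equation}\label{lin}
\begin{gathered}
\mathcal Mz=F,\qquad(\bar v+U)\cdot\nabla\sigma+\dv(\bar\rho u)=G,\qquad\mathcal Hz=H,\\
(\bS(\nabla u)n)_\tau+\alpha u=B,\qquad\sigma|_{\Gamma_{in}}=\sigma_{in},\qquad\kappa\partial_n\eta+L\eta=h .
\end{gathered}
\end{equation}
The length $l$ is resonant if there is a nonzero solution of
\begin{equation}\label{hom}
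\mathcal L_0z=0,\qquad z\in X .
\end{equation}

Besides the norms of $X$ and $Y$ we need the weaker quantities
\begin{align*}
|z|_0&=\|u\|_{W^1_2}+\|\sigma\|+\|\eta\|_{W^1_2},\\
|y|_*&=\sup_\varphi\Big(\int F\cdot\varphi+\int_\Gamma B\cdot\varphi\Big)+\|G\|+\|\sigma_{in}\|_{L_2(\Gamma_{in})}+\sup_\psi\Big(\int H\psi+\int_\Gamma h\psi\Big).
\end{align*}
The suprema are taken over $\varphi\in\mathcal W$ and $\psi\in W^1_2$ of $W^1_2$-norm at most one. The seminorm $|\mathcal L_Uz|_*$ makes sense for all $z\in X$ and bounded $U$, although $G$ may then be only in $L_p$.

Given compatible data, the trace theorem provides $u_0\in W^2_p$, parallel to $\be_1$, with $u_0\cdot n=d-\bar d$ and $\|u_0\|_{W^2_p}\le CD_0$. Write
\[
v=\bar v+U,\qquad U=u+u_0,\qquad\rho=\bar\rho+\sigma,\qquad\theta=\bar\theta+\eta .
\]
By \eqref{heat}, system \eqref{main} is equivalent to
\begin{equation}\label{pert}
\mathcal L_{u+u_0}z=y(z),\qquad z\in X,
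\end{equation}
where $y(z)$ has the components
\begin{equation}\label{rhs}
\begin{aligned}
F&=\rho(f-\bar f)-\sigma(\bar v\cdot\nabla U+U\cdot\nabla\bar v)-\rho U\cdot\nabla U-\nabla\Pi-\mathcal M(u_0,0,0),\\
G&=-\sigma\dv U-\dv(\bar\rho u_0),\\
H&=\bS(\nabla U):\nabla U-(c-\bar c)(\bar v\cdot\nabla\eta+U\cdot\nabla\bar\theta)-c\,U\cdot\nabla\eta\\
&\quad-(r-\bar r)\dv U-\mathcal H(u_0,0,0),\\
B&=b-\bar b-(\bS(\nabla u_0)n+\alpha u_0)_\tau,\quad\sigma_{in}=\rho_{in}-\bar\rho,\quad h=g+L(T-\bar T).
\end{aligned}
\end{equation}
Here $c,r$ are evaluated at $(\rho,\theta)$, and $\Pi=\pi(\rho,\theta)-\pi(\bar\rho,\bar\theta)-p_1\sigma-p_2\eta$. The pair $(B,0)$ is the difference between $(b,d)$ and the boundary data of $\bar v+u_0$. Both satisfy the linear relations \eqref{comp}, so $B\in\mathcal B$.

\begin{lem}\label{non}
Let $\delta$ be small and let $\|z\|_X,\|\tilde z\|_X,D_0\le\delta$. Then
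\begin{equation}\label{nonest}
\|y(z)\|_Y\le CD_0+E(\delta)\|z\|_X,\qquad|y(z)-y(\tilde z)|_*\le C\delta|z-\tilde z|_0 .
\end{equation}
\end{lem}

\begin{proof}
Since $p>3$, the functions $U,\nabla U,\sigma,\eta,\nabla\eta$ are bounded pointwise by $C\delta$. In particular $(\rho,\theta)$ stays in a compact subset of $(0,\infty)^2$. With $\bar\xi=(\bar\rho,\bar\theta)$ and $\xi=(\sigma,\eta)$,
\[
\nabla\Pi=\big[D\pi(\bar\xi+\xi)-D\pi(\bar\xi)\big]\nabla\xi+\big[D\pi(\bar\xi+\xi)-D\pi(\bar\xi)-D^2\pi(\bar\xi)\xi\big]\nabla\bar\xi .
\]
As $\pi\in C^2$, this gives $\|\nabla\Pi\|_{L_p}\le E(\delta)\|z\|_X$. Every other term in \eqref{rhs} is bounded by $C(D_0+\|z\|_X^2)$, because $c,r\in C^1$ and $W^1_p$ is an algebra. This proves the first inequality.

For the second, let $\varphi\in\mathcal W$ with $\|\varphi\|_{W^1_2}\le1$. Then
\begin{gather*}
\Big|\int\nabla(\Pi-\tilde\Pi)\cdot\varphi\Big|\le\|\Pi-\tilde\Pi\|\,\|\dv\varphi\|\le C\delta|z-\tilde z|_0,\\
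\Big|\int(\sigma-\tilde\sigma)(f-\bar f)\cdot\varphi\Big|\le\|\sigma-\tilde\sigma\|\,\|f-\bar f\|_{L_3}\|\varphi\|_{L_6}\le C\delta|z-\tilde z|_0 .
\end{gather*}
The remaining differences are sums of products in which one factor is bounded in $L_2$ by $C|z-\tilde z|_0$ and the other is bounded in $L_\infty$ by $C\delta$.
\end{proof}

The rest of the argument runs as follows. In Section 3 we split $\mathcal L_U$ into an invertible triangular part and a compact part independent of $U$, and we show that short cylinders are not resonant. In Section 4 analytic continuation extends this to all lengths outside a discrete set. We then obtain estimates for $\mathcal L_U$ which are uniform in small $U$. This step needs care, because $U\cdot\nabla\sigma$ is not a bounded perturbation from $X$ to $Y$. Sections 5 and 6 treat the nonlinear problem with the scheme of \cite{P,PP}: boundedness in a strong norm and contraction in a weak one.

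\subsection{Steady transport equation}

Call $U\in W^2_p$ \emph{admissible} if $U\cdot n=0$ on $\Gamma_0$ and $\|U\|_{W^2_p}\le\epsilon_0$. Here $\epsilon_0$ is small enough to ensure $V+U^1\ge\frac12\min V$. We straighten the characteristics as in \cite{P,MP}.

\begin{lem}\label{tra}
Let $\gamma\in C^1(\overline\Omega)$, $G\in W^1_p$, $\sigma_{in}\in W^1_p(\Gamma_{in})$, and let $U$ be admissible. The problem
\begin{equation}\label{treq}
(\bar v+U)\cdot\nabla\sigma+\gamma\sigma=G,\qquad\sigma|_{\Gamma_{in}}=\sigma_{in}
\end{equation}
has a unique solution $\sigma_U\in W^1_p$. It satisfies $\|\sigma_U\|_{W^1_p}\le C(\|G\|_{W^1_p}+\|\sigma_{in}\|_{W^1_p(\Gamma_{in})})$, and $\sigma_U\to\sigma_0$ in $W^1_p$ as $\|U\|_{W^2_p}\to0$.

Moreover, if $\sigma\in W^1_p$ satisfies \eqref{treq} with $G\in L_2$ and $\sigma_{in}\in L_2(\Gamma_{in})$ only, then $\|\sigma\|\le C(\|G\|+\|\sigma_{in}\|_{L_2(\Gamma_{in})})$. The constants do not depend on $U$.
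\end{lem}

\begin{proof}
The field $a=(\bar v+U)/(V+U^1)$ is in $C^1(\overline\Omega)$, is tangent to $\Gamma_0$, and has $a^1=1$. Define $\Psi$ by $\partial_s\Psi=a(\Psi)$ and $\Psi(0,x')=(0,x')$. Then $\Psi$ is a $C^1$ diffeomorphism of $\overline\Omega$, and Gronwall's lemma gives $\|\Psi^{\pm1}-{\rm id}\|_{C^1}\le C\|U\|_{W^2_p}$.

Let $\hat\gamma$ and $\hat G$ be the compositions of $\gamma/(V+U^1)$ and $G/(V+U^1)$ with $\Psi$, and let $A(s,x')=\int_0^s\hat\gamma(t,x')\,dt$. For $\sigma\in W^1_p$, problem \eqref{treq} is equivalent to
\[
\sigma(\Psi(s,x'))=\exp(-A(s,x'))\Big[\sigma_{in}(x')+\int_0^s\exp(A(t,x'))\,\hat G(t,x')\,dt\Big].
\]
The function $A$ is bounded in $C^1$ and converges in $C^1$ as $U\to0$. Composition with $\Psi^{\pm1}$ is uniformly bounded in $L_2$ and in $W^1_p$. It converges strongly to the identity in $W^1_p$, by density of smooth functions. All the assertions now follow from the formula.
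\end{proof}

\section{Linearization and a priori bounds}

\subsection{The principal part}

We subtract from the velocity the potential field generated by the density. This is a version of the decomposition method of Novotn\'y and Padula \cite{NP}. Let $\nu=\lambda+\frac43\mu$ and define
\[
Q\sigma=\nabla\phi,\qquad\mbox{where}\quad\Delta\phi-\phi=p_1\sigma/\nu\ \mbox{ in }\Omega,\quad\partial_n\phi=0\ \mbox{ on }\Gamma .
\]
By Lemma \ref{neu}, $Q$ maps $W^1_p$ into $\mathcal W$, and
\begin{equation}\label{Q}
\|\phi\|_{W^3_p}\le C\|\sigma\|_{W^1_p},\qquad\|\phi\|_{W^2_2}\le C\|\sigma\| .
\end{equation}
We have
\begin{equation}\label{Qid}
\dv\bS(\nabla Q\sigma)=\nu\nabla\Delta\phi=\nabla(p_1\sigma)+\nu Q\sigma,\qquad(\bS(\nabla Q\sigma)n)_\tau=-2\mu\chi Q\sigma .
\end{equation}
The second identity comes from differentiating $\nabla\phi\cdot n=0$ along each face.

For $z\in X$ put $w=u-Q\sigma\in\mathcal W$. Let $\mathcal P_Uz=y$ stand for the system
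\begin{equation}\label{P}
\begin{array}{ll}
mw-\dv\bS(\nabla w)=F,&(\bS(\nabla w)n)_\tau=B,\\[2pt]
(\bar v+U)\cdot\nabla\sigma+\nu^{-1}\bar\rho p_1\sigma+\bar\rho\dv w=G,\qquad&\sigma|_{\Gamma_{in}}=\sigma_{in},\\[2pt]
\eta-\kappa\Delta\eta=H,&\kappa\partial_n\eta=h .
\end{array}
\end{equation}
By \eqref{Qid}, $\mathcal L_U=\mathcal P_U+\mathcal K$, where $\mathcal K$ does not depend on $U$ and has the components
\begin{equation}\label{K}
\begin{aligned}
\mathcal K_1z&=\bar\rho(V\partial_1u+u\cdot\nabla\bar v)+\nabla(p_2\eta)-\sigma\bar f-\nu Q\sigma-mw,\\
\mathcal K_2z&=\bar\rho\phi+u\cdot\nabla\bar\rho,\\
\mathcal K_3z&=\bar c(V\partial_1\eta+u\cdot\nabla\bar\theta)+\bar r\dv u-2\bS(\nabla\bar v):\nabla u-\eta,\\
\mathcal K_4z&=\alpha u-2\mu\chi Q\sigma,\qquad\mathcal K_5z=0,\qquad\mathcal K_6z=L\eta .
\end{aligned}
\end{equation}

\begin{lem}\label{pri}
For admissible $U$ and $y\in Y$, system \eqref{P} has a unique solution $z=\mathcal S_Uy\in X$. Uniformly in $U$,
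\begin{equation}\label{Pest}
\|\mathcal S_Uy\|_X\le C\|y\|_Y\quad(y\in Y),\qquad|z|_0\le C|\mathcal P_Uz|_*\quad(z\in X).
\end{equation}
For each fixed $y\in Y$, $\mathcal S_Uy\to\mathcal S_0y$ in $X$ as $\|U\|_{W^2_p}\to0$.
\end{lem}

\begin{proof}
Find $w$ from Lemma \ref{lame} and $\eta$ from Lemma \ref{neu}. Neither depends on $U$. Then find $\sigma$ from Lemma \ref{tra} and set $u=w+Q\sigma$. This proves everything except the second inequality. For that one, test the first and third lines of \eqref{P} with $w$ and $\eta$, and then use the $L_2$ bound of Lemma \ref{tra} and \eqref{Q}.
\end{proof}

\begin{lem}\label{cpt}
The operator $\mathcal K:X\to Y$ is compact, and for every $\epsilon>0$
\begin{equation}\label{ehr}
\|\mathcal Kz\|_Y\le\epsilon\|z\|_X+C_\epsilon|z|_0 .
\end{equation}
The set $\{\mathcal Kz:z\in X,\ |z|_0\le1\}$ is totally bounded with respect to $|\cdot|_*$.
\end{lem}

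\begin{proof}
The properties of $\chi$ show that $\mathcal K_4z\in\mathcal B$. By \eqref{K} and the trace theorem,
\[
\|\mathcal Kz\|_Y\le C\big(\|u\|_{W^1_p}+\|\sigma\|_{L_p}+\|\eta\|_{W^1_p}+\|\phi\|_{W^2_p}\big).
\]
Compactness follows from \eqref{Q} and Rellich's theorem. If \eqref{ehr} failed, there would be $z_k$ with $\|z_k\|_X=1$, $|z_k|_0\to0$ and $\|\mathcal Kz_k\|_Y\ge\epsilon$. Then $z_k\rightharpoonup0$ in the reflexive space $X$, which contradicts compactness.

Now let $|z|_0\le1$. Then $\mathcal K_2z$ is bounded in $W^1_2$, so it ranges over a precompact subset of $L_2$. The pairs $(\mathcal K_1z,\mathcal K_4z)$ and $(\mathcal K_3z,\mathcal K_6z)$ are bounded in $L_2\times L_2(\Gamma)$. The natural map from this space to $(W^1_2)^*$ is compact, being the adjoint of the compact map $\psi\mapsto(\psi,\psi|_\Gamma)$.
\end{proof}

\subsection{Energy estimates}

The next lemma replaces all the largeness assumptions.

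\begin{lem}\label{short}
For any coefficients and any parallel flow there is $l_0>0$ such that $\mathcal R\cap(0,l_0)=\emptyset$.
\end{lem}

\begin{proof}
Let $l\le1$ and let $z$ solve \eqref{hom}. No constant in this proof depends on $l$. Put $\mathcal N^2=\|\nabla u\|^2+\|u\|^2_{L_2(\Gamma_{in})}$. We integrate in $x_1$ starting from $\Gamma_{in}$. For the density we use $V\partial_1\sigma=-\dv(\bar\rho u)$ and $\sigma|_{\Gamma_{in}}=0$. This gives
\begin{equation}\label{s1}
\|u\|^2\le2l\|u\|^2_{L_2(\Gamma_{in})}+2l^2\|\partial_1u\|^2\le2l\mathcal N^2,\qquad\|\sigma\|\le l\|\partial_1\sigma\|\le Cl\mathcal N .
\end{equation}

Test $\mathcal Mz=0$ with $u$. We integrate by parts in the viscous term and in $\nabla(p_1\sigma)$, but not in $\nabla(p_2\eta)$. Since $\alpha|_{\Gamma_{in}}>0$, inequalities \eqref{gard} and \eqref{s1} yield
\[
\mathcal N^2\le C\big[(\|u\|+\|\sigma\|)\|u\|_{W^1_2}+\|\eta\|_{W^1_2}\|u\|\big]\le C\sqrt l\,\big(\mathcal N^2+\mathcal N\|\eta\|_{W^1_2}\big).
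\]
Hence, for small $l$,
\begin{equation}\label{s2}
\mathcal N\le C\sqrt l\,\|\eta\|_{W^1_2}.
\end{equation}

Next test $\mathcal Hz=0$ with $\omega\eta$, where $\omega=\exp(-x_1\bar cV/\kappa)$. Since $\kappa\partial_1\omega=-\bar cV\omega$, the convective term cancels:
\[
\int(\bar cV\partial_1\eta-\kappa\Delta\eta)\,\omega\eta=\kappa\int\omega|\nabla\eta|^2+\int_{\Gamma_0}L\omega\eta^2\,dS+\kappa\int\eta\,\nabla'\omega\cdot\nabla'\eta .
\]
We have $C^{-1}\le\omega\le C$ and $|\nabla'\omega|\le Cl$. By \eqref{slice}, the right-hand side is at least $C^{-1}\|\eta\|_{W^1_2}^2$ for small $l$. By the equation, the left-hand side is at most $C\|u\|_{W^1_2}\|\eta\|$. Thus $\|\eta\|_{W^1_2}\le C\mathcal N$.

Together with \eqref{s2} this gives $\mathcal N\le C\sqrt l\,\mathcal N$. For small $l$ we conclude that $\mathcal N=0$, and so $z=0$.
\end{proof}

\begin{lem}\label{const}
In the setting of Theorem \ref{t2}, the length $l$ is not resonant in case {\rm(a)}. It is also not resonant for all sufficiently large $\mu$ when the other coefficients are arbitrary and fixed.
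\end{lem}

\begin{proof}
Now $p_1\ge0$, $p_2$ and $\bar c$ are constants, $\bar r=T_0p_2$ and $\bar f=0$. Let $z$ solve \eqref{hom}. Testing $\mathcal Mz=0$ with $u$ and using $\dv u=-\partial_1\sigma$, we get
\begin{equation}\label{en}
\frac\mu2\|\bD u\|^2+\lambda\|\dv u\|^2+\int_\Gamma\alpha|u|^2+\int u\cdot\partial_1u+\frac{p_1}2\int_{\Gamma_{out}}\sigma^2=p_2\int\eta\dv u .
\end{equation}

Consider case (a). Since $\int u\cdot\partial_1u\ge-\frac12\int_{\Gamma_{in}}|u|^2$, the third and fourth terms have a nonnegative sum. Let $\eta_*$ be the mean of $\eta$ over $\Gamma_0$, and test $\mathcal Hz=0$ with $\eta-\eta_*$. As $\int\dv u=0$,
\[
\kappa\|\nabla\eta\|^2+\int_{\Gamma_0}L(\eta-\eta_*)^2+\bar c\int(\eta-\eta_*)\partial_1\eta=-T_0p_2\int\eta\dv u .
\]
Adding $T_0$ times \eqref{en} gives
\[
\tfrac12T_0\mu\|\bD u\|^2+(\kappa-\Lambda|\bar c|)\|\nabla\eta\|^2\le0 .
\]
So $\eta$ is constant, and it vanishes by the condition on the wall. By Lemma \ref{korn}, $u$ is independent of $x_1$ and $\bS(\nabla u)=0$. The slip condition on $\Gamma_{in}$ gives $u=0$, and then $\sigma=0$.

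For the second assertion, suppose that there are nonzero solutions $z_k$ with $\mu_k\to\infty$. By Lemmas \ref{rob} and \ref{tra}, $\|\sigma_k\|+\|\eta_k\|\le C\|u_k\|_{W^1_2}$, so we may normalize $\|u_k\|_{W^1_2}=1$. Then \eqref{en} implies $\bD u_k\to0$ in $L_2$. By \eqref{gard} and Rellich's theorem, a subsequence converges in $W^1_2$ to some $u\ne0$ with $\bD u=0$ and $u\cdot n=0$. Lemma \ref{korn} gives $\partial_1u=0$ and $\dv u=0$. Passing to the limit in \eqref{en} we find $\int_\Gamma\alpha|u|^2\le0$. Hence $u=0$ on $\Gamma_{in}$, and therefore in $\Omega$, a contradiction.
\end{proof}

\section{Solution of the linear system}

\subsection{Resonant lengths}

Let $X^\sharp=\{z\in X:\partial_1\sigma\in W^1_p\}$, with the graph norm.

\begin{lem}\label{fred}
The operator $\mathcal L_0:X^\sharp\to Y$ is Fredholm of index zero, and it is invertible exactly when $l\notin\mathcal R$. The set $\mathcal R\cap(0,M)$ is finite for every $M<\infty$.
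\end{lem}

\begin{proof}
The operator $\mathcal P_0:X^\sharp\to Y$ is bounded. The second line of \eqref{P} shows that $\mathcal S_0$ takes values in $X^\sharp$, so $\mathcal P_0$ is an isomorphism. By Lemma \ref{cpt}, $\mathcal L_0$ is Fredholm of index zero. Every solution of \eqref{hom} lies in $X^\sharp$ by the continuity equation. This proves the first sentence.

Substitute $x_1=ls$, leaving the components of vectors unchanged. The condition $u\cdot n=0$ and the edge conditions defining $\mathcal B$ are unaffected. Thus $X^\sharp$ and $Y$ become the corresponding spaces on $(0,1)\times\Omega_0$. The coefficients of $\mathcal L_0$ do not depend on $x_1$, so $\mathcal L_0$ becomes a polynomial in $1/l$ with values in the bounded operators between these fixed spaces. By Lemma \ref{short} it is invertible for $l<l_0$. By Lemma \ref{ana}, $\mathcal R$ has no accumulation point in $[l_0,\infty)$.
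\end{proof}

\subsection{Strong solution}

\begin{lem}\label{solve}
Let $l\notin\mathcal R$. There are $\epsilon_1,C>0$ such that, for all admissible $U$ with $\|U\|_{W^2_p}\le\epsilon_1$,
\begin{equation}\label{weak}
|z|_0\le C|\mathcal L_Uz|_*\qquad\mbox{for all }z\in X .
\end{equation}
For such $U$ and every $y\in Y$, system \eqref{lin} has a unique solution $z\in X$, and
\begin{equation}\label{strong}
\|z\|_X\le C\|y\|_Y .
\end{equation}
\end{lem}

\begin{proof}
Put $A_U=\mathcal S_U\mathcal K$. This is a compact operator on $X$, and
\begin{equation}\label{fact}
\mathcal L_U=\mathcal P_U(I+A_U)\qquad\mbox{on }X .
\end{equation}
Let $X_0$ be the completion of $X$ in the norm $|\cdot|_0$. By \eqref{Pest}, $|\mathcal S_Uy|_0\le C|y|_*$ for $y\in Y$. Hence, by Lemma \ref{cpt}, $A_U$ extends to a compact operator on $X_0$.

We first show that $I+A_0$ is invertible on $X_0$. Since $l\notin\mathcal R$, it is injective on $X$ by \eqref{fact}, and so it maps $X$ onto $X$. Its range in $X_0$ is closed and contains the dense subspace $X$. Thus it maps $X_0$ onto $X_0$, and it is invertible by the Fredholm alternative.

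Next we show that $A_U\to A_0$ in the operator norm of $X_0$ as $\|U\|_{W^2_p}\to0$. Given $\epsilon>0$, Lemma \ref{cpt} provides $y_1,\dots,y_k\in Y$ such that each $\mathcal Kz$ with $z\in X$, $|z|_0\le1$, is within $\epsilon$ of some $y_j$ in $|\cdot|_*$. For all such $z$,
\[
|(A_U-A_0)z|_0\le2C\epsilon+\max_j|\mathcal S_Uy_j-\mathcal S_0y_j|_0 .
\]
The last term tends to zero by Lemma \ref{pri}.

It follows that $I+A_U$ has a uniformly bounded inverse on $X_0$ for small $U$. By \eqref{Pest} and \eqref{fact},
\[
|z|_0\le C|(I+A_U)z|_0\le C|\mathcal L_Uz|_*\qquad(z\in X),
\]
which is \eqref{weak}. In particular $I+A_U$ is injective on $X$, hence bijective on $X$. So $z=(I+A_U)^{-1}\mathcal S_Uy$ is the unique solution of \eqref{lin}. Finally $z=\mathcal S_U(y-\mathcal Kz)$, and \eqref{Pest} and \eqref{ehr} give
\[
\|z\|_X\le C\|y\|_Y+\tfrac12\|z\|_X+C|z|_0 .
\]
Since $|z|_0\le C|y|_*\le C\|y\|_Y$, we obtain \eqref{strong}.
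\end{proof}

\section{Bounds on the approximating sequence}

Let $l\notin\mathcal R$ and $X_\delta=\{z\in X:\|z\|_X\le\delta\}$. If $\delta$ is small, $D_0\le\delta$ and $z\in X_\delta$, then Lemma \ref{solve} applies with $U=u+u_0$. We define $\Phi(z)\in X$ by
\[
\mathcal L_{u+u_0}\Phi(z)=y(z).
\]
The approximations are $z^0=0$, $z^{k+1}=\Phi(z^k)$. The fixed points of $\Phi$ are exactly the solutions of \eqref{pert} in $X_\delta$.

\begin{lem}\label{iter}
There are $\delta>0$ and $C_1\ge1$ such that, if $D_0\le\delta/(2C_1)$, then for all $z,\tilde z\in X_\delta$
\begin{equation}\label{it}
\|\Phi(z)\|_X\le C_1D_0+\tfrac12\|z\|_X\le\delta,\qquad|\Phi(z)-\Phi(\tilde z)|_0\le\tfrac12|z-\tilde z|_0 .
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from \eqref{strong} and \eqref{nonest} once $CE(\delta)\le\frac12$. Let $\tilde s$ be the density component of $\Phi(\tilde z)$. Then
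\[
\mathcal L_{u+u_0}\big(\Phi(z)-\Phi(\tilde z)\big)=y(z)-y(\tilde z)-\big(0,(u-\tilde u)\cdot\nabla\tilde s,0,0,0,0\big).
\]
By the first bound,
\[
\|(u-\tilde u)\cdot\nabla\tilde s\|\le\|u-\tilde u\|_{L_6}\|\nabla\tilde s\|_{L_3}\le C\delta|z-\tilde z|_0 .
\]
Now \eqref{weak} and \eqref{nonest} give $|\Phi(z)-\Phi(\tilde z)|_0\le C\delta|z-\tilde z|_0$. It remains to take $\delta$ with $C\delta\le\frac12$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{t1}}

The finiteness of $\mathcal R\cap(0,M)$ is part of Lemma \ref{fred}.

\medskip
{\bf Existence.}
Let $l\notin\mathcal R$. The ball $X_\delta$ is weakly compact in $X$, so it is complete in the metric given by $|\cdot|_0$. By Lemma \ref{iter} and Banach's theorem, $z^k$ converges to the unique fixed point $z\in X_\delta$ of $\Phi$. By \eqref{it}, $\|z\|_X\le2C_1D_0$. Hence $(\bar v+u+u_0,\bar\rho+\sigma,\bar\theta+\eta)$ is a strong solution of \eqref{main} which satisfies \eqref{est}.

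\medskip
{\bf Uniqueness.}
Put $\delta_0=\delta/2$. Choose $\varepsilon\le\delta/(2C_1)$ so small that $\|u_0\|_{W^2_p}$ and the right-hand side of \eqref{est} are at most $\delta_0$. Any strong solution within distance $\delta_0$ of the parallel flow gives a fixed point of $\Phi$ in $X_\delta$. It therefore coincides with the solution just constructed.

\medskip
{\bf Failure at resonant lengths.}
Let $z=(u,\sigma,\eta)\ne0$ solve \eqref{hom}. For small $t>0$ we construct $z_t=(u,\sigma_t,\eta_t)$, converging to $z$ in $X$ as $t\to0$, such that
\[
(v_t,\rho_t,\theta_t)=(\bar v,\bar\rho,\bar\theta)+tz_t
\]
satisfies the continuity equation, the energy equation and the unperturbed boundary conditions. We use \eqref{rhs} with $u_0=0$.

The continuity equation reads
\[
(\bar v+tu)\cdot\nabla\sigma_t=-\dv(\bar\rho u)-t\sigma_t\dv u,\qquad\sigma_t|_{\Gamma_{in}}=0 .
\]
Multiplication by $\dv u$ is bounded on $W^1_p$. So Lemma \ref{tra} and a Neumann series give a solution for small $t$, and $\sigma_t\to\sigma$ in $W^1_p$.

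Since $\mathcal Hz=0$, the energy equation reads
\[
(\bar cV\partial_1-\kappa\Delta)(\eta_t-\eta)=t^{-1}H(tz_t),\qquad(\kappa\partial_n+L)(\eta_t-\eta)=0 .
\]
Regard $t^{-1}H(tz_t)$ as a function of $\eta_t$ in the unit ball of $W^2_p$ centred at $\eta$. By \eqref{rhs}, both its $L_p$ norm and its Lipschitz constant are $O(t)$. Lemma \ref{rob} and the contraction principle give a solution with $\|\eta_t-\eta\|_{W^2_p}=O(t)$.

Now define $f_t\in L_p$ by the momentum equation \eqref{main}$_1$. By \eqref{rhs} and the proof of Lemma \ref{non},
\[
\rho_t(f_t-\bar f)=t\mathcal Mz_t+o(t)\qquad\mbox{in }L_p .
\]
Since $\mathcal Mz_t\to\mathcal Mz=0$, these data have $D_0=o(t)$. If the conclusion of (i) held, its uniqueness statement would force $(v_t,\rho_t,\theta_t)$ to satisfy \eqref{est} for small $t$. This would mean $t\|z_t\|_X=o(t)$, which is impossible since $z\ne0$. \qed

\subsection{Proof of Theorem \ref{t2}}

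Case (a) is contained in Lemma \ref{const}. For the constant flow, $\mathcal L_0:X^\sharp\to Y$ is an affine function of $(\mu,\kappa,L,\alpha)$, and the spaces do not depend on these parameters. It is Fredholm of index zero by Lemma \ref{fred}.

We apply Lemma \ref{ana} with the parameter $\kappa$ in case (b), with $(\kappa,L|_{\Gamma_0},\alpha)$ in case (c), and with $\mu$ in case (d). In each case Lemma \ref{const} supplies a point of invertibility. In cases (b) and (d) it also shows that the exceptional set is bounded, so that $0$ is its only possible accumulation point. \qed

\subsection{Proof of Theorem \ref{t3}}

The function $\bar\theta$ is harmonic and $\nabla(\bar\rho\bar\theta)=-\frac12\bar\rho\,\be_3$. So the given triple is a parallel flow with the stated force. We look for a solution of \eqref{hom} whose velocity is close to the rotation $R=(0,-x_3,x_2)\in\mathcal W$. Put
\[
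j(l)=\alpha|\Omega_0|(1+2l)-\frac{l^2}4\int_{\Omega_0}x_2^2\,\partial_3\bar\rho\,dx' .
\]
Since $\partial_3\bar\rho>0$, we can fix $0<l_-<l_+$ with $j(l_-)>0>j(l_+)$. Below $l\in[l_-,l_+]$, and the constants are independent of $l$ and $\mu$.

We first claim that
\begin{equation}\label{k2}
\|w\|_{W^1_2}\le C\|\bD w\|\qquad\mbox{if }w\in\mathcal W\mbox{ and }\int w\cdot R=0 .
\end{equation}
Otherwise there are lengths $l_k\to l$ and such fields $w_k$ with $\|w_k\|_{W^1_2}=1$ and $\|\bD w_k\|\to0$. By \eqref{gard}, $\|w_k\|$ stays away from zero. After rescaling $x_1$, a subsequence converges weakly in $W^1_2$ and strongly in $L_2$ to a field $w\ne0$ on the cylinder of length $l$. It satisfies $\bD w=0$, $w\cdot n=0$ and $\int w\cdot R=0$. By Lemma \ref{korn} and tangency to the circle, $w$ is a multiple of $R$. This contradiction proves \eqref{k2}.

Given $\beta\in\R$, consider the following problem for $(z,s)\in X^\sharp\times\R$:
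\begin{equation}\label{bord}
\mathcal L_0z-s\,(R,0,0,0,0,0)=0,\qquad\int u\cdot R=\beta\|R\|^2 .
\end{equation}
By Lemma \ref{fred}, the left-hand sides define a Fredholm operator of index zero from $X^\sharp\times\R$ to $Y\times\R$.

For a solution, write $u=\beta R+w$, so that $\int w\cdot R=0$. Since $\nabla\bar v=0$, the viscosity appears in neither the linearized continuity equation nor the linearized energy equation. Lemmas \ref{rob} and \ref{tra} therefore give $\|\sigma\|+\|\eta\|_{W^1_2}\le C\|u\|_{W^1_2}$. Test the momentum equation with $w$. Using $\bS(\nabla R)=0$ and \eqref{k2} we obtain
\[
\mu\|w\|^2_{W^1_2}\le C\big(|\beta|+\|w\|_{W^1_2}\big)\|w\|_{W^1_2}.
\]
Hence $\|w\|_{W^1_2}\le C|\beta|/\mu$ for large $\mu$.

If $\beta=0$, this gives $z=0$ and then $s=0$. So the operator in \eqref{bord} is invertible. Let $(z(l),s(l))$ be the solution for $\beta=1$. By the rescaling used in Lemma \ref{fred}, $s(l)$ is continuous in $l$. We have $u=R+O(1/\mu)$ in $W^1_2$, and the equation $\partial_1\sigma=-\dv(\bar\rho u)$ gives
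\[
\sigma=-x_1x_2\,\partial_3\bar\rho+O(1/\mu)\qquad\mbox{in }L_2 .
\]

Finally, test the momentum equation with $R$. The viscous and pressure integrals over $\Omega$ vanish, and $\int_\Gamma|R|^2\,dS=|\Omega_0|(1+2l)$. Therefore
\[
s(l)\|R\|^2=\int\bar\rho\,\partial_1u\cdot R+\alpha\int_\Gamma u\cdot R\,dS+\frac12\int\sigma x_2=j(l)+O(1/\mu).
\]
For large $\mu$ we get $s(l_-)>0>s(l_+)$, so $s(l)=0$ for some $l\in(l_-,l_+)$. For this length, $z(l)$ is a nonzero solution of \eqref{hom}. \qed

\end{document}
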